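\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\X}{\bm X}
\newcommand{\Pm}{\bm P}
\newcommand{\K}{\bm K}
\newcommand{\uu}{\bm u}
\newcommand{\E}{\mathsf E}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Exponentially Fast Raman Cooling to the Ground State
of a Weak Three Dimensional Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that photon recoil need not slow down Raman
cooling. Between velocity selective pulses, the harmonic trap is
modulated so that it acts as a lens, and the atom is repumped at a focus
which shrinks from cycle to cycle. With one fixed chirped pulse of
gentle slope and three random recoils per repumping, the population of
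the three dimensional ground state relaxes exponentially to a value
near $0.47$, however weak the trap. A tighter focus brings it as close
to one as desired. With steep pulses, $(3+o(1))\log_2\bar n$ cycles
suffice for an atom with $\bar n$ quanta per axis, which is optimal. Up
to iterated logarithms, the number of trap periods is logarithmic in
$\bar n$ and in the Lamb-Dicke parameter $\eta$. In comparison, pumping
into a dark ground state needs a number of cycles at least of order
$\eta^2$. The motion is treated quantum mechanically, to all orders in
$\eta$.
\end{abstract}
\maketitle

\section*{Key Words}
Raman cooling, Adiabatic passage, Atom lenses, Ground state cooling

\section{Introduction}

Raman cooling brings free \cite{Kasevich,Reichel,Boyer} and trapped
\cite{Lee} atoms below the recoil temperature $T_R$. Kuhn, Perrin,
H\"ansel and Salomon \cite{Kuhn} made it more efficient with a velocity
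selective rapid adiabatic passage (RAP), which excites a whole wing of
the velocity distribution at once. With a single Raman axis they cooled
cesium in three dimensions to $2~\mu$K, and their classical simulation
reached $T_R=0.2~\mu$K and below. Assisted by collisions, Raman cooling
has since produced a condensate \cite{Urvoy}.

Without collisions, the natural goal is the ground state of the trap.
This is hard to reach in a weak trap, whose frequency $\omega$ is small
compared with the recoil frequency $\omega_R$, so that
$\eta^2=\omega_R/\omega\gg1$. Existing methods meet one of two
obstacles.

(i) Dark state methods wait until a random recoil leaves the atom nearly
at rest. The energy then falls as a power of time \cite{Reichel,Bardou}.
The fastest decay found in a recent classical study of a one dimensional
trap is $t^{-1/2}\ln t$ \cite{Kanbe}. Sequences of sideband pulses do
reach the ground state beyond the Lamb-Dicke regime \cite{Morigi,Yu},
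but they too rely on a favorable recoil.

(ii) Other methods compress phase space by a fixed factor per optical
pumping, but they do not overcome the recoil. Halving the momentum width
was proposed by Freegarde and Segal \cite{Freegarde}. Halving the
velocity or position width by adiabatic transfer and magnetic kicks was
proposed by Raizen and coworkers \cite{Raizen,Hillberry}, who name
recoil heating as the final limit. De Neeve \emph{et al.}\
\cite{deNeeve} reduce the energy of one mode of a tightly bound ion by
a factor $0.632$ per pair of repumpings, and ask whether the entropy
limit $1/4$ can be approached.

Here we remove both obstacles by adding one ingredient to the scheme of
ref.~\cite{Kuhn}: the trap is used as a lens between the pulses. The
Raman pulses keep the momentum bounded, at or above the recoil scale.
The lenses compress the position exponentially, and a short recoil kick
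does not change the position. A last lens turns the resulting squeezed
state into the ground state. We prove that this takes a nearly
logarithmic time, even with a single Raman axis, and that with three
axes it attains the entropy limit asymptotically. To our knowledge
neither had been shown for a weak trap with recoil included.

Several elements are borrowed. Atom lenses come from delta-kick cooling
\cite{Chu}, and squeezing by switching a trap was demonstrated in
ref.~\cite{Morinaga}. The anisotropy of pumping recoil in phase space is
analyzed in ref.~\cite{Wallentowitz}. Damping one quadrature while a
parametric drive squeezes the other is known from the feedback control
of cantilevers \cite{Vinante}.

Section~II defines the model and section~III the two pulses we need.
Section~IV analyzes the cooling cycle, and section~V explains how the
trap produces the lenses. The cooling laws, two lower bounds and the
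limits of the model are in section~VI. All results are analytical.

\section{Raman Cooling Scheme with Lenses}

We set $\hbar=k=1$, where $k$ is the optical wave number, so that
$\omega_R=1/2M$. The atom has two levels $|1\rangle$ and $|2\rangle$ and
starts in $|1\rangle$. Both levels feel the Hamiltonian
\begin{equation}
H=\frac{\Pm^2}{2M}+\frac{I(t)M}{2}\sum_{i=1}^3
\omega_i^2\,[X_i-X_i^c(t)]^2 .
\label{trap}
\end{equation}
We control the relative depth $0\le I\le1$ and the center $\X^c$. The
largest frequency is called $\omega$, and we assume
$\eta^2=\omega_R/\omega\ge1$. The trap is never made stiffer than it is
at $I=1$. The population of its ground state at $I=1$ is $\mathcal P_0$.

A \emph{lens} is an evolution generated by eq.~(\ref{trap}). By
section~V, the lenses include all phase space displacements, free
flights of positive or negative duration, and the dilations $D_\lambda$,
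\begin{equation}
D_\lambda^\dagger\Pm D_\lambda=\lambda\Pm,\qquad
D_\lambda^\dagger\X D_\lambda=\X/\lambda .
\end{equation}

The trap is off during the light pulses. A Raman pulse along the unit
vector $\uu$ couples $|1,\bm p\rangle$ to $|2,\bm p+2\uu\rangle$.
Repumping is short and gives the atoms in $|2\rangle$ a random momentum
$\K$:
\begin{equation}
\rho\longmapsto\rho_{11}
+\E\,e^{i\K\cdot\X}\rho_{22}\,e^{-i\K\cdot\X}.
\label{repump}
\end{equation}
Here $\E$ is the average over random variables. We assume that $\K$ and
$-\K$ have the same law, that
$\E K_iK_j=\delta_{ij}\langle K^2\rangle/3$, and that
$\E e^{c|\K|}<\infty$ for some $c>0$. This allows a geometrically
distributed number of photons. The simulation of ref.~\cite{Kuhn} uses
three kicks of random direction, for which $\langle K^2\rangle=3$.

One cycle consists of a Raman pulse, a focusing lens $D_r$ with
$r\ge1$, the repumping, and a lens $D_\lambda D_r^{-1}$. Small
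corrections to the lenses are specified in section~III. The motional
state is mapped to $D_\lambda\Psi(\rho)D_\lambda^\dagger$, with
\begin{equation}
\Psi(\rho)=A_+\rho A_+^\dagger
+\E\,e^{i\K\cdot\X/r}A_-\rho A_-^\dagger e^{-i\K\cdot\X/r}.
\label{cycle}
\end{equation}
The operator $A_+$ describes the atoms left in $|1\rangle$ by the Raman
pulse and $A_-$ those transferred. Adjacent lenses can be merged, so
there are two per cycle. No measurement is made and no atom is
discarded.

\section{Rapid Adiabatic Passage}

In the family $\{|1,\bm p\rangle,|2,\bm p+2\uu\rangle\}$ the Hamiltonian
is, up to a constant,
\begin{equation}
\frac{(\bm p+\uu)^2}{2M}+\frac12
\begin{pmatrix}-\Delta&\Omega(t)\\ \Omega(t)&\Delta\end{pmatrix},
\label{H2}
\end{equation}
where $\Delta=4\omega_R\,p-\delta(t)$ and $p=\uu\cdot\bm p$. The recoil
shift is included in $\delta$. The first term is a free flight and a
translation, which we undo by the lens before the pulse. The second term
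gives amplitudes $f_+(p)$ to stay and $f_-(p)$ to be transferred, with
$|f_+|^2+|f_-|^2=1$. After the pulse we shift all momenta by $-\uu$.
Thus
\begin{equation}
A_s=e^{-is\,\uu\cdot\X}f_s(\uu\cdot\Pm),\qquad s=\pm1 .
\label{kraus}
\end{equation}
The amplitudes are smooth in $p$. The derivative of the second term of
eq.~(\ref{H2}) has norm $2\omega_R$, so for a pulse of duration $T$
Duhamel's formula gives
\begin{equation}
\big(|f_+'|^2+|f_-'|^2\big)^{1/2}\le2\omega_RT .
\label{duhamel}
\end{equation}

\subsection{Pulse with a steep edge}

The pulse $\Omega=B\,\mathrm{sech}(t/\tau)$,
$\delta=-B+B\tanh(t/\tau)$ obeys the chirp rule
$\dot\delta\propto\Omega^2$ of ref.~\cite{Kuhn}. Its transfer
probability is known exactly \cite{DK}. For equal peak Rabi frequency
and chirp amplitude $B$, and central detuning $\Delta_0$, it is
$(\cosh\pi B\tau-1)/(\cosh\pi B\tau+\cosh\pi\Delta_0\tau)$. With
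$B=12\omega_R$ and $h=4\pi\omega_R\tau\ge1$ this reads
\begin{equation}
|f_-(p)|^2=\frac{\cosh3h-1}{\cosh3h+\cosh h(p+3)} .
\label{profile}
\end{equation}
Fix a margin $0<\sigma\le1/4$. For $\sigma\le|p|\le3$, the outcome
$s\ne\mathrm{sgn}\,p$ has probability at most $4e^{-h\sigma}$.

We cut the pulse off at $|t|=T/2$, with $T=\tau(h\sigma+2\ln2h)$. The
moduli of the amplitudes change by at most half the omitted pulse area,
hence by at most $2B\tau e^{-T/2\tau}\le e^{-h\sigma/2}$. The finite
pulse therefore satisfies $2\omega_RT\le h^2$ and
\begin{equation}
\mathrm{Prob}(s\ne\mathrm{sgn}\,p)\le9e^{-h\sigma}
\quad(\sigma\le|p|\le3).
\label{steep}
\end{equation}

\subsection{Pulse with a gentle edge}

Take any bounded pulse of finite duration whose transfer probability
falls through $1/2$ with nonzero slope. The edge of a chirped Blackman
profile \cite{Kuhn} can be used. So can the pulse above if it is cut off
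late enough, since the profile and its slope then tend to those of
eq.~(\ref{profile}).

Tune the half height point to $p=0$. Choose the time scale so that the
amplitudes, now called $F_s$, obey
\begin{equation}
\mu(z)\equiv|F_+(z)|^2-|F_-(z)|^2=z+O(z^2).
\label{mu}
\end{equation}
We call this the reference pulse. Multiplying its duration by a small
number $\kappa$, and dividing $\Omega$ and $\delta$ by $\kappa$, gives
$f_s(p)=F_s(\kappa p)$.

The phases $\theta_s=\arg F_s$ displace the atom, so we correct them
with the neighboring lenses. Conjugating $A_s$ by a free flight
multiplies $f_s$ by
\[
e^{it[(\bm p-s\uu)^2-\bm p^2]/2M}=e^{it/2M}e^{-itsp/M},
\]
and a translation along $\uu$ multiplies it by a linear phase common to
both values of $s$. We use these two operations to make
$\theta_+'(0)=\theta_-'(0)=0$, and keep the name $F_s$. We then put
$\beta=[\theta_+''(0)+\theta_-''(0)]/2$ and add one more free flight:
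\begin{equation}
A_s=e^{-is\,\uu\cdot\X}F_s(\kappa\,\uu\cdot\Pm)\,
e^{-i\beta\kappa^2\Pm^2/6}.
\label{gentle}
\end{equation}
All these flight times are $O(\kappa/\omega_R)$.

\section{Cooling Sequence}

The \emph{gentle sequence} repeats the cycle with the operators
(\ref{gentle}) and
\begin{equation}
\lambda=1+\kappa/6 .
\end{equation}
The direction $\uu$ is drawn anew in each cycle, either among the six
directions of the trap axes or among the eight directions
$(\pm1,\pm1,\pm1)/\sqrt3$. We use only that its law is even and that
$\E u_iu_j=\delta_{ij}/3$. In this section $\Psi$ includes the average
over $\uu$. We write $\rho_j$ for the state after $j$ cycles and define
\begin{equation}
\nu^2=1+\frac{\langle K^2\rangle}{2r^2}.
\label{nu}
\end{equation}

A rough balance shows what to expect. In one cycle the pulse reduces
$\langle P_i^2\rangle$ by the fraction $2\kappa/3$, the lens raises it
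by the fraction $\kappa/3$, and the kicks add $\nu^2/3$. The lens
reduces $\langle X_i^2\rangle$ by the fraction $\kappa/3$, and the
velocity selection adds $\kappa^2/12$. The fixed point is
$\langle P_i^2\rangle=\nu^2/\kappa$, $\langle X_i^2\rangle=\kappa/4$.
Its uncertainty product $\nu/2$ does not involve the trap frequency.

To prove this we must control the nonlinearity of the pulse, and also
the atoms which leave its velocity range and are then accelerated by the
lenses. Below, $\kappa$ is sufficiently small and $C,c$ are positive
constants. They and the bound on $\kappa$ depend only on the reference
pulse and the law of $\K$. We assume that the initial state obeys
\begin{equation}
\big\langle e^{\sqrt\kappa|\Pm|}\big\rangle\le4 .
\label{init}
\end{equation}
A centered Gaussian momentum distribution with
$\kappa\langle\Pm^2\rangle\le1$ does so, because $e^x\le e^{1+x^2/4}$
and $e\sqrt2<4$.

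\subsection{Confinement of the momentum}

For any function $g$ we have
$A_s^\dagger g(\Pm)A_s=|f_s|^2g(\Pm-s\uu)$. The momentum distribution
therefore follows exactly the Markov chain
\begin{equation}
\bm p_{j+1}=\lambda(\bm p_j-s\uu+\bm\xi).
\label{chain}
\end{equation}
Here $s$ has probability $|f_s(\uu\cdot\bm p_j)|^2$, while $\bm\xi=0$
for $s=1$ and $\bm\xi=\K/r$ for $s=-1$.

By eq.~(\ref{mu}) there is $0<c_0\le1$ with $z\mu(z)\ge\frac34z^2$ for
$|z|\le c_0$. Let $\mathcal A_j$ be the event that
$\kappa|\bm p_i|\le c_0$ for all $i\le j$.

\begin{lemma}\label{confine}
For all $j\ge0$,
\begin{align*}
\E\big[|\bm p_j|^6;\mathcal A_j\big]&\le C\kappa^{-3},\\
1-\mathrm{Prob}(\mathcal A_j)&\le C(j+1)e^{-c_0/\sqrt\kappa}.
\end{align*}
\end{lemma}

\pf Put $\bm x=\sqrt\kappa\,\bm p$, $J=\sqrt{1+\bm x^2}$ and $V=e^J$.
Suppose $\kappa|\bm p|\le c_0$. The increment $\bm d$ of $\bm x$ in one
cycle obeys $|\bm d|\le2\sqrt\kappa(1+|\K|)$. With
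$z=\kappa\,\uu\cdot\bm p$ we have $\E z^2=\kappa\bm x^2/3$, so
\[
\bm x\cdot\E\bm d=\frac{\kappa\bm x^2}{6}-\lambda\,\E[z\mu(z)]
\le-\frac{\kappa\bm x^2}{12}.
\]
The Hessian of $V$ has norm at most $2V$, and $|\nabla J|\le1$. Taylor's
formula gives
\begin{align*}
\E V(\bm x+\bm d)
&\le V(\bm x)\Big[1-\frac{\kappa\bm x^2}{12J}
+\E\,\bm d^2e^{|\bm d|}\Big]\\
&\le V(\bm x)\,[1-\kappa J/12+C\kappa]\\
&\le(1-\kappa)V(\bm x)+C'\kappa .
\end{align*}
The second line uses $\bm x^2/J\ge J-1$ and the exponential moment of
$\K$. The third holds because $e^J(1+C-J/12)$ is bounded above.

Let $v_j=\E[V(\bm x_j);\mathcal A_{j-1}]$, with no restriction for
$j=0$. Then $v_0\le4e$ and $v_{j+1}\le(1-\kappa)v_j+C'\kappa$, so $v_j$
is bounded by a constant. This proves the first claim. A first exit at
step $j$ requires $V(\bm x_j)\ge e^{c_0/\sqrt\kappa}$, and so has
probability at most $v_je^{-c_0/\sqrt\kappa}$. Summing proves the
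second. \eop

\subsection{One cycle in phase space}

As in the quantum central limit theorem \cite{Cushen}, we follow the
mean values of $W(\bm a,\bm b)=e^{i(\bm a\cdot\Pm+\bm b\cdot\X)}$. This
operator maps $|\bm q-\bm b/2\rangle$ to
$e^{i\bm a\cdot\bm q}|\bm q+\bm b/2\rangle$.

\begin{lemma}\label{step}
Let $\zeta=|\bm a|+\kappa|\bm b|$. Then
\begin{multline}
\Tr\,\Psi(\rho_j)W(\bm a,\bm b)
=e^{-\nu^2\bm a^2/6-\kappa^2\bm b^2/24}\\
\times\Tr\,\rho_jW\big((1-\tfrac\kappa3)\bm a,\bm b\big)+\epsilon_j,
\label{onestep}
\end{multline}
where
\[
|\epsilon_j|\le C\zeta(\zeta^3+\kappa^{3/2})
+C\sqrt{j+1}\,e^{-c_0/(2\sqrt\kappa)} .
\]
\end{lemma}

\pf By eqs.~(\ref{cycle}) and (\ref{gentle}), the adjoint of $\Psi$
multiplies the above matrix element of $W$ by
\begin{equation}
G=e^{i\beta\kappa^2\bm q\cdot\bm b/3}\,
\E\sum_s\overline{F_s(z+\tfrac y2)}\,F_s(z-\tfrac y2)\,
e^{-is\alpha}\chi_s .
\label{G}
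\end{equation}
Here $z=\kappa\,\uu\cdot\bm q$, $y=\kappa\,\uu\cdot\bm b$,
$\alpha=\uu\cdot\bm a$, $\chi_+=1$ and
$\chi_-=\E e^{i\bm a\cdot\K/r}$. The Cauchy-Schwarz inequality gives
$|G|\le1$.

We expand $G$ in the variables $(\bm a,\kappa\bm b,\kappa\bm q)$, and
write $O_3$ for terms of third order. Put $|F_+|=\cos\phi$ and
$|F_-|=\sin\phi$. By eq.~(\ref{mu}), $\phi(0)=\pi/4$ and
$\phi'(0)=-1/2$. With $\phi_\pm=\phi(z\pm y/2)$, the product of the two
amplitudes in eq.~(\ref{G}) has modulus
\begin{multline*}
\tfrac12[\cos(\phi_+-\phi_-)+s\cos(\phi_++\phi_-)]\\
=\tfrac12[1-y^2/8+s(z+Q)]+O_3,
\end{multline*}
where $Q$ is a quadratic form in $z,y$ which does not depend on $s$. Its
phase is $-\theta_s''(0)zy+O_3$. The sum over $s$ is therefore
\[
1-\frac{y^2}{8}-i\beta zy-iz\alpha-\frac{\alpha^2}{2}
-\frac{\langle K^2\rangle\bm a^2}{12r^2}+O_3 .
\]
On averaging over $\uu$, the term in $\beta$ cancels against the
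prefactor of eq.~(\ref{G}). Hence $G$ agrees to second order with
\[
G_0=\exp\Big(-\frac{i\kappa}{3}\bm a\cdot\bm q
-\frac{\nu^2\bm a^2}{6}-\frac{\kappa^2\bm b^2}{24}\Big),
\]
which produces the main term of eq.~(\ref{onestep}).

The remainder $R=G-G_0$ is even in $(\bm a,\kappa\bm b,\kappa\bm q)$,
because the laws of $\uu$ and $\K$ are even. So its third order terms
vanish too. Its fourth derivatives are bounded for $\zeta\le1$ and
$\kappa|\bm q|\le2$, uniformly in $r\ge1$. Moreover $R=0$ at
$\bm a=\bm b=0$ for every $\bm q$. Integrating the gradient from that
point, and then setting $\bm q=\bm p+\bm b/2$, we find
\[
|R|\le C\zeta(\zeta+\kappa|\bm p|)^3
\quad\text{for }\kappa|\bm p|\le c_0 .
\]
This also holds for $\zeta>1$, since $|R|\le2$ everywhere.

The error $\epsilon_j$ is the mean value in $\rho_j$ of a unitary
operator times $R(\Pm+\bm b/2)$. Thus
$|\epsilon_j|^2\le\E|R(\bm p_j+\bm b/2)|^2$. We split this average over
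$\mathcal A_j$ and its complement and apply lemma~\ref{confine}. \eop

\section{Setup}

\subsection{The trap as a lens}

In an isotropic trap, a quarter period at depth $I=\lambda^{-2}$
followed by a quarter period at $I=1$ gives $\X\to-\X/\lambda$,
$\Pm\to-\lambda\Pm$. The next lemma supplies all the other lenses. It is
an application of standard control theory \cite{Jurdjevic}.

\begin{lemma}\label{lens}
Let $S_i$ be real $2\times2$ matrices of determinant one, acting on
$(X_i,P_i)$ in the oscillator units of axis $i$. Suppose $S_i=S_j$
whenever $\omega_i=\omega_j$. This map, followed by any displacement, is
produced by eq.~(\ref{trap}) in a time at most
$C_\omega(1+\ln\max_i\|S_i\|)/\omega$. The constant $C_\omega$ depends
only on the ratios of the trap frequencies.
\end{lemma}

\pf A quadratic evolution is fixed, up to a phase, by its classical map.
The allowed matrices form a connected group $\mathcal G$, with one
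factor $SL(2,\mathbb R)$ for each distinct frequency. Let $e$ and $f$ be
the upper and lower nilpotent generators in the variables $(X_i,P_i)$.
The generators of the flows at $I=1$ and $I=1/2$ span $(e)_i$ and
$(\omega_i^2f)_i$. Since $[[e,f],e]=2e$, repeated brackets give
$(\omega_i^{2l}e)_i$ for all $l\ge0$. By Vandermonde's determinant we
obtain $e$ in each factor separately, and then the whole Lie algebra.

It follows that the two flows, run in both directions, generate
$\mathcal G$. It also follows that the maps reached forward within a
time $1/\omega$ contain a nonempty open set $U$ \cite{Jurdjevic}. Each
flow is quasiperiodic, so a backward evolution is a limit of forward
ones. The reachable maps are therefore dense in $\mathcal G$.

For any $g\in\mathcal G$, the open set $gU^{-1}$ thus contains a
reachable map $g'$. Then $g'U$ is a neighborhood of $g$ reached in
bounded time. By compactness, all maps of norm at most $2$ are reached
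within one fixed multiple of $1/\omega$. By polar decomposition, a
general map is a product of at most $1+\log_2\max_i\|S_i\|$ of these.

Finally, moving the center during a further time $1/\omega$ at $I=1$
gives any displacement. The rotation during this time is absorbed in the
$S_i$. \eop

A cycle with a pulse of duration $T$ therefore lasts
\begin{equation}
T+O\big(1+\ln r+\ln(1+\omega T)\big)/\omega .
\label{duration}
\end{equation}
For the gentle pulse and fixed $r$, this is a bounded number of trap
periods, whatever the value of $\eta$.

\subsection{Raman beams}

The inversion $(\X,\Pm)\to(-\X,-\Pm)$ is a lens. Applied before and
after a pulse, it reverses $\uu$. Three pairs of beams thus provide the
six directions of the trap axes.

If the three frequencies are distinct, each axis can be inverted
separately. One pair of beams along $(1,1,1)$, as in ref.~\cite{Kuhn},
then provides all eight directions $(\pm1,\pm1,\pm1)/\sqrt3$.

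\section{Results}

\subsection{Cooling with a fixed pulse}

\begin{theorem}\label{main}
Let the initial state obey eq.~(\ref{init}) and have finite
$X_0=\langle\X^2\rangle^{1/2}$. After $N\ge1$ cycles of the gentle
sequence and a final lens,
\begin{equation}
\Big|\mathcal P_0-\Big(\frac{2}{1+\nu}\Big)^3\Big|\le C\mathcal E,
\label{P0}
\end{equation}
where
\begin{equation}
\mathcal E=\kappa+\frac{X_0}{\sqrt\kappa}\,e^{-\kappa N/7}
+Ne^{-c/\sqrt\kappa}.
\label{err}
\end{equation}
The constants do not depend on $r$, on the trap frequencies or on the
initial state.
\end{theorem}

\pf We may assume $Ne^{-c/\sqrt\kappa}\le1$, with $c=c_0/3$, since the
claim is otherwise trivial. Define
\[
\mathcal C_j(\bm a,\bm b)
=\Tr\,\rho_jW(\sqrt\kappa\,\bm a,\bm b/\sqrt\kappa),
\quad w=|\bm a|+|\bm b| .
\]
Put $\varrho=\lambda(1-\kappa/3)$, so that $\varrho\le1/\lambda$.
Lemma~\ref{step} and the dilation give
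\begin{multline*}
\mathcal C_{j+1}(\bm a,\bm b)
=\exp\Big(-\frac{\kappa\nu^2\lambda^2\bm a^2}{6}
-\frac{\kappa\bm b^2}{24\lambda^2}\Big)\\
\times\mathcal C_j(\varrho\bm a,\bm b/\lambda)+\epsilon_j .
\end{multline*}
We iterate from $j=N-1$ down to $0$ and estimate the three
contributions.

First, after $l$ iterations lemma~\ref{step} is used with
$\zeta\le2\sqrt\kappa\,w\lambda^{-l}$. The exponential factors are at
most one and $\sum_l\lambda^{-l}\le7/\kappa$. The errors therefore add
up to at most
\[
C\kappa(1+w)^4+C\big(Ne^{-c/\sqrt\kappa}\big)^{3/2}.
\]

Second, the exponents add up to
\[
-\frac{\kappa\nu^2\lambda^2\bm a^2}{6}\,
\frac{1-\varrho^{2N}}{1-\varrho^2}
-\frac{\kappa\bm b^2}{24\lambda^2}\,
\frac{1-\lambda^{-2N}}{1-\lambda^{-2}} .
\]
Both $1-\varrho^2$ and $1-\lambda^{-2}$ equal $\kappa/3+O(\kappa^2)$.
The sum thus differs from $-\nu^2\bm a^2/2-\bm b^2/8$ by at most
$C(\kappa+\lambda^{-N})w^2$.

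Third, the initial state enters through
\[
|\mathcal C_0(\varrho^N\bm a,\lambda^{-N}\bm b)-1|
\le w\lambda^{-N}\Big(\sqrt{\kappa\langle\Pm^2\rangle}
+\frac{X_0}{\sqrt\kappa}\Big).
\]
Eq.~(\ref{init}) gives $\kappa\langle\Pm^2\rangle\le8$, and the
uncertainty relation then gives $X_0/\sqrt\kappa>1/2$. Also
$\lambda^{-N}\le e^{-\kappa N/7}$. Altogether,
\begin{equation}
\big|\mathcal C_N-e^{-\nu^2\bm a^2/2-\bm b^2/8}\big|
\le C(1+w)^4\mathcal E .
\label{gauss}
\end{equation}

The final lens divides $P_i$ by $2\sqrt{\nu\omega_R/\kappa\omega_i}$ and
multiplies $X_i$ by the same factor. It maps the pure Gaussian state
with $\langle P_i^2\rangle=\nu/\kappa$ and
$\langle X_i^2\rangle=\kappa/4\nu$ to the ground state. Parseval's
formula gives
\[
\mathcal P_0=\int\frac{d^3a\,d^3b}{(2\pi)^3}\,
\mathcal C_N(\bm a,\bm b)\,e^{-\nu\bm a^2/2-\bm b^2/8\nu}.
\]
The Gaussian in eq.~(\ref{gauss}) contributes $2/(1+\nu)$ per axis. The
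error is integrable, uniformly in $r$, because
$1\le\nu^2\le1+\langle K^2\rangle/2$. \eop

The same integral for the excited levels shows that, as
$\mathcal E\to0$, the populations become thermal with $(\nu-1)/2$ quanta
per axis. This has the form known for feedback cooling with a detector
of efficiency $1/\nu^2$ \cite{Doherty}.

For three recoils per repumping and no extra focusing ($r=1$), we have
$\nu^2=5/2$. The limiting values are then
\begin{equation}
\mathcal P_0\simeq0.47,\qquad k_BT_i\simeq0.67\,\hbar\omega_i .
\end{equation}
In a harmonic trap with the frequencies of ref.~\cite{Kuhn}, these
temperatures lie between $11$ and $19$~nK, less than $T_R/10$. Focusing
with $r=4$ gives $\mathcal P_0\simeq0.93$, and $r=10$ gives $0.99$.

To express the cooling time for an atom with at most $\bar n$ quanta per
axis on average, we put
\[
L=3+\ln[(\bar n+1)\eta^2].
\]

\begin{corollary}
For every $\varepsilon>0$, a thermal state is brought to
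$\mathcal P_0\ge1-\varepsilon$ in a time $O(L\ln^2L)/\omega$, with a
constant independent of $\bar n$ and $\eta$. One Raman axis suffices if
the trap frequencies are distinct.
\end{corollary}

\pf Fix $r$ so that $[2/(1+\nu)]^3\ge1-\varepsilon/2$. A first dilation
of the axes gives $\kappa\langle\Pm^2\rangle\le1$ and
$X_0\le3(2\bar n+1)\sqrt\kappa$. Take $1/\kappa=C_1\ln^2L$ and
$N=\lceil7\kappa^{-1}\ln[(\bar n+1)/\kappa]\rceil$. Then
\[
\mathcal E\le7\kappa+NL^{-c\sqrt{C_1}},\qquad N\le CC_1^2L^3 .
\]
So $\mathcal E\to0$ as $C_1\to\infty$, uniformly in $L\ge3$. Fix $C_1$
so that the error in eq.~(\ref{P0}) is at most $\varepsilon/2$. There
are then $O(L\ln^2L)$ cycles of duration $O(1/\omega)$. The first and
last lenses take $O(L)/\omega$ by lemma~\ref{lens}. \eop

\subsection{Cooling by one bit per cycle}

The box shaped profile of the RAP allows a much stronger lens. We use it
for the bulk of the compression and finish with the gentle sequence.

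\begin{theorem}\label{optimal}
Let $0<\varepsilon<1$ and $\gamma>0$, and let Raman beams be available
along the three trap axes. For each $\bar n$ and $\eta\ge1$ there is a
sequence of
\begin{equation}
N\le(3+\gamma)\log_2(\bar n+1)+C_2
\end{equation}
cycles which brings every state with at most $\bar n$ mean quanta per
axis to $\mathcal P_0\ge1-\varepsilon$. It lasts at most
$C_3L\ln^2L/\omega$. The constants $C_2$ and $C_3$ are independent of
$\bar n$ and $\eta$.
\end{theorem}

\pf In this proof the constants in $O(\cdot)$ may depend on
$\varepsilon$ and $\gamma$. Put $\varepsilon'=\varepsilon^2/9$. Choose
$\sigma\le1/4$ so small that $\Lambda=2/(1+2\sigma)$ obeys
$3/\log_2\Lambda<3+\gamma$. Let
\[
m=\lceil\log_\Lambda(\bar n+1)\rceil,\qquad\ell=\ln(m+3).
\]

\emph{Preparation.} Initially
$\langle P_i^2\rangle\le M\omega_i(2\bar n+1)$ and
$\langle X_i^2\rangle\le(2\bar n+1)/M\omega_i$. A dilation of the axes
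gives $\langle\Pm^2\rangle\le\varepsilon'$ and
$X_0\le3(2\bar n+1)/\sqrt{\varepsilon'}$. The momentum then lies in the
cube $|p_i|\le2$, except with probability at most $\varepsilon'/4$.

\emph{Momentum.} We apply $m$ rounds of three cycles, with steep pulses
along the three axes in turn. The dilation is $\lambda=1$ in the first
two cycles of a round and $\lambda=\Lambda$ in the third.

Consider a round of the chain (\ref{chain}) which starts in the cube.
Suppose that its recoils obey $|\K|/r\le\sigma/3$, and that
$s=\mathrm{sgn}\,p$ whenever $|p|\ge\sigma$. Each component has modulus
at most $2+\sigma$ before its own pulse, and so at most $1+\sigma$ after
it. The remaining recoils raise this to at most $1+2\sigma$, and the
dilation to at most $2$. The round thus ends in the cube.

By eq.~(\ref{steep}) and the exponential moment of $\K$, the probability
that these conditions ever fail is at most
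\[
3m\big(9e^{-h\sigma}+Ce^{-cr\sigma/3}\big).
\]
We make it less than $\varepsilon'/2$ with $h=O(\ell)$ and $r=O(\ell)$.

\emph{Position.} The map $\psi\mapsto(A_+\psi,A_-\psi)$ is an isometry.
By eqs.~(\ref{kraus}) and (\ref{duhamel}), its commutator with $\X$ has
norm at most $2\omega_RT\le h^2$. A pulse therefore adds at most $h^2$
to $\langle\X^2\rangle^{1/2}$. The recoil commutes with $\X$ and adds
nothing. After $m$ rounds,
\[
\langle\X^2\rangle^{1/2}\le\Lambda^{-m}X_0+\frac{3h^2}{\Lambda-1}
=O(\ell^2).
\]

\emph{Last stage.} Let $\rho$ be the state now reached. Take a smooth
function $0\le g(\bm p)\le1$ which is one on the cube, vanishes for
$|\bm p|\ge5$, and has $|\nabla g|\le1$. For the analysis only, replace
$\rho$ by $g\rho g/\langle g^2\rangle$. The purifications of these two
states have squared overlap
\[
\langle g\rangle^2/\langle g^2\rangle\ge\langle g\rangle
\ge1-\varepsilon' .
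\]
Any later probability thus changes by at most
$\sqrt{\varepsilon'}=\varepsilon/3$. The new state obeys
eq.~(\ref{init}) for small $\kappa$. Its position spread is still
$O(\ell^2)$, since $[\X,g]=i\nabla g$.

We now apply $\lceil\kappa^{-2}\rceil$ gentle cycles with
$\kappa=1/(C_1\ell)$, and with a fixed $r$ such that
$[2/(1+\nu)]^3\ge1-\varepsilon/3$. For large $C_1$ the position spread
is below $\kappa^{-3}$, so
\[
\mathcal E\le\kappa+\kappa^{-7/2}e^{-1/(7\kappa)}
+2\kappa^{-2}e^{-c/\sqrt\kappa}.
\]
This tends to zero with $\kappa$. For $C_1$ large enough,
theorem~\ref{main} gives $\mathcal P_0\ge1-\varepsilon$.

\emph{Cost.} There are $3m+O(\ln^2(m+3))$ cycles, which gives the bound
on $N$. By eq.~(\ref{duration}), a steep cycle lasts $O(\ell^2)/\omega$
and a gentle one $O(1)/\omega$. The first and last lenses take
$O(L)/\omega$, and $m=O(L)$. \eop

For comparison, a factor $0.632$ per pair of repumpings \cite{deNeeve},
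if maintained on three axes, amounts to about $9.1\log_2\bar n$
repumpings. Theorem~\ref{optimal} corresponds asymptotically to the
factor $1/4$, with recoil included.

\subsection{Lower bounds}

The first bound below is the familiar limit on the gain of phase space
density with two internal levels \cite{Chaneliere,deNeeve}. The second
makes obstacle (i) quantitative.

\begin{proposition}
Consider $N$ cycles, each made of an arbitrary unitary operation on the
atom followed by the repumping (\ref{repump}).

(a) For an initial thermal state with $\bar n$ quanta per axis,
$\mathcal P_0\le2^N/(\bar n+1)^3$, even after a final lens.

(b) Suppose that each unitary leaves the trap ground state in level
$|1\rangle$ unchanged up to a phase. Suppose also that $\K$ is the sum
of one isotropic photon recoil and an independent remainder. Then
$\mathcal P_0$ grows by at most $N/2\eta^2$.
\end{proposition}

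\pf (a) Let $\pi_{\max}$ be the largest eigenvalue of the state. After
the unitary, $\rho_{11}$ and $\rho_{22}$ both have norm at most
$\pi_{\max}$. By eq.~(\ref{repump}), a cycle at most doubles
$\pi_{\max}$. Its initial value is $(\bar n+1)^{-3}$.

(b) Let $|0\rangle$ be the trap ground state. The gain in a cycle is
$\Tr\,\rho_{22}\Pi$, where
$\Pi=\E\,e^{-i\K\cdot\X}|0\rangle\langle0|e^{i\K\cdot\X}$. Averaging
over the remainder cannot increase the norm of $\Pi$, so it suffices to
treat one photon. The norm is then that of the Gram kernel on the unit
sphere, which obeys
\[
0<\langle0|e^{i(\bm k-\bm k')\cdot\X}|0\rangle
\le e^{-\eta^2(1-\bm k\cdot\bm k')}.
\]
The average of the right side over $\bm k'$ is
$(1-e^{-2\eta^2})/2\eta^2$. Schur's test gives
$\|\Pi\|\le1/2\eta^2$. \eop

By (a), the coefficient $3$ in theorem~\ref{optimal} cannot be lowered.
For (b), consider an atom which starts at a fixed multiple of $T_R$, so
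that $\bar n$ is proportional to $\eta^2$. Pumping into a dark ground
state needs a number of cycles at least of order $\eta^2$. The sequence
with lenses needs $(3+o(1))\log_2\eta^2$, which is exponentially fewer.

\subsection{Limitations and prospects}

The theorems concern one atom in the model of section~II. We have not
evaluated their constants, so they give limiting populations and scaling
laws, not the cooling time of a given apparatus. They also do not bound
the mean energy, since the rare atoms which escape the pulse may become
very hot. The gentle pulse needs a Rabi frequency of order
$\omega_R/\kappa$.

A finite repumping time is easily included. Kicks $\bm k_l$ at times
$t_l$ give the operator $e^{i(\K\cdot\X+\bm Y\cdot\Pm)}$, with
$\bm Y=\sum_l\bm k_lt_l/M$. Suppose that the joint law of $\K$ and
$\bm Y$ is even and isotropic, and that $r\bm Y/\kappa$ has a bounded
fourth moment. Place the focus at the time origin for which
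$\E\,\K\cdot\bm Y=0$. Lemma~\ref{confine} is unchanged. In
lemma~\ref{step}, $\chi_-$ becomes
$\E e^{i(\bm a\cdot\K/r-r\bm b\cdot\bm Y)}$, which multiplies the
coefficient of $\bm b^2$ by $1+2r^2\langle Y^2\rangle/\kappa^2$. With
the final lens matched to the new widths, theorem~\ref{main} holds with
\begin{equation}
\nu^2=\Big(1+\frac{\langle K^2\rangle}{2r^2}\Big)
\Big(1+\frac{2r^2\langle Y^2\rangle}{\kappa^2}\Big).
\end{equation}
The repumping should therefore be short compared with
$\kappa/r\omega_R$. This condition does not involve the trap either. For
cesium, $1/\omega_R\simeq77~\mu$s.

The most serious requirement is harmonicity, for which we give only an
estimate. A packet whose momentum spread is $\Delta p$ recoils acquires,
from the quartic term of a Gaussian beam of waist $w_0$, a phase of
order $4\Delta p^4\eta^6/(kw_0)^2$ per radian of oscillation. In the
$80~\mu$m trap of ref.~\cite{Kuhn} this reaches one at
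$\Delta p\simeq6$, while the gentle sequence has
$\Delta p=r\nu/\sqrt\kappa$ at the focus. That trap is thus too
anharmonic, and much wider beams or a magnetic or ion trap would be
needed. The trap center must also be stable on the scale of the focus,
which is below a wavelength.

In a cloud, collisions and photon reabsorption at the focus would have
to be included. Single particles in weak, accurately harmonic traps are
therefore the natural first application.

\end{document}
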